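\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Harm}{\mathcal H}
\newcommand{\db}{\overline\partial}
\newcommand{\Tp}{{}^0T'}
\newcommand{\Tpp}{{}^0T''}
\newcommand{\oX}{\overline X}
\newcommand{\oY}{\overline Y}
\newcommand{\oZ}{\overline Z}
\newcommand{\eb}{\overline e}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}

\numberwithin{equation}{section}

\title{A short construction of the versal family of
five-dimensional CR structures%
\footnote{2020 Mathematics Subject Classification: Primary 32G07,
Secondary 32S30, 32V20}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
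We give a short proof of the theorem of Akahori, Garfield, and Lee that
a compact strictly pseudoconvex CR manifold of dimension five has a
versal family of deformations. The proof uses only the Kohn Laplacian
and the implicit function theorem, and it does not require the family
to be smooth.
\end{abstract}

\section{Introduction}

The link of an isolated singularity carries a strictly pseudoconvex CR
structure, and Kuranishi \cite{Ku77} proposed to study the deformations
of the singularity through those of this structure. The central step is
to find a versal family. This is a finite-dimensional analytic family of
CR structures that accounts for every deformation of a complex
neighborhood of the link (Section~\ref{sect:versality} has the
definition). In dimensions $7$ and higher, such families were obtained
by Akahori and Miyajima \cite{Ak78,AM80,Ak81,Mi83}.

In dimension $5$ the Kohn Laplacian is not subelliptic on $(0,2)$-forms,
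which is where the integrability condition lives. Miyajima \cite{Mi99}
treated this case by deforming the CR structure together with an
embedding in $\C^N$. The intrinsic construction is due to Akahori,
Garfield, and Lee \cite{AGL}. They prove a subelliptic estimate for a
complex modeled on that of Rumin \cite{Ru94} and develop the Hodge
theory of its fourth-order Laplacian. From this they obtain a family
over an analytic set $T$. Assuming that this family is smooth, they
prove versality by building formal power series and majorizing them.

Our purpose is to prove the existence of a versal family
(Theorems~\ref{thm:family} and~\ref{thm:versal}) without the new
complex, its estimate, or the majorants. There are three ingredients.
First, the Kohn Laplacian on $(0,1)$-forms is diagonal to top weight, so
a single commutator shows that Kuranishi's equation can be solved among
deformations that fix the contact structure. Second, we do not compute
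the CR structure induced by an embedding. We ask instead that the
embedding satisfy the Cauchy--Riemann equations of a member of the
family. These equations contain only derivatives along the contact
bundle, so the ordinary implicit function theorem solves their
$\db$-closed part. Third, one bracket identity shows that the remaining
part and the obstruction to integrability vanish together. No hypothesis
on $T$ is needed.

Apart from textbook analysis, we use only the classical regularity
theorem for the scalar sub-Laplacian. It serves to show that Kohn's
solution operator gains one derivative, a fact that the proof in
\cite{AGL} also relies on.

The proof is complete at the end of Section~\ref{sect:versality}.
Section~\ref{sect:AGL} is a supplement that recovers the results of
\cite{AGL} in their original form. There we derive the Main Estimate of
\cite{AGL} in a few lines, and show that our versality theorem also
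applies to the particular family defined in that paper.

Several of the ideas we use are due to others. The equation defining the
family, and the use of the implicit function theorem to prove
completeness, come from Kuranishi's work on complex manifolds
\cite{Ku65}. The reduction to deformations that fix the contact
structure goes back to Akahori \cite{Ak78}. Homotopy operators with
Folland--Stein estimates underlie Miyajima's construction \cite{Mi99},
and we claim no priority for Lemma~\ref{lemma:K}, which is of that kind.
We obtain smoothness of solutions by Angenent's parameter trick
\cite{An90} (see \cite{Sh13} for manifolds), applied to contact flows.
The Hodge theory of the bigraded Rumin complex is developed in
\cite{GL98,Ca21}. Finally, \cite{AGL} reports that Rumin suggested a
simpler proof of an analogue of the Main Estimate. We have not seen his
argument, and our proof of Theorem~\ref{thm:estimate} may overlap with
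it.

\section{Background and Notation}

Throughout, $(M,\Tpp)$ is a compact strictly pseudoconvex CR manifold of
dimension $5$. We write $\Tp=\overline{\Tpp}$, and $H$ for the contact
bundle, so that $\C\otimes H=\Tp\oplus\Tpp$. Fix a contact form $\theta$
for which the Levi form $i\theta([X,\oY])$ is positive on $\Tp$. Let
$\xi$ be its Reeb field, and put $F=\C\xi$ and $T'=\Tp\oplus F$. The
projections of $\C\otimes TM=\Tp\oplus F\oplus\Tpp$ onto $T'$, $\Tpp$,
and $F$ are denoted by $\pi'$, $\pi''$, and $\pi_F$.

A local orthonormal frame $e_1,e_2$ of $\Tp$ satisfies
\begin{equation}\label{eqn:comm}
[\eb_\alpha,e_\beta]\equiv i\delta_{\alpha\beta}\,\xi,\qquad
[e_\alpha,e_\beta]\equiv[\xi,e_\alpha]\equiv0 \pmod{\C\otimes H}.
\end{equation}
Inner products and adjoints refer to the metric in which
$e_\alpha,\eb_\alpha,\xi$ are orthonormal. Every bundle is given a
connection $\nabla$ (the pseudohermitian connection on tensors), and
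$\nabla_H$ is its restriction to $H$.

A differential operator has \emph{weight} $w$ if it is locally a matrix
of polynomials of degree at most $w$ in the $e_\alpha,\eb_\alpha$, with
smooth coefficients. Two operators of weight $w$ are related by $\sim$
if their difference has weight $w-1$. The Folland--Stein space
$\Gamma^k$ is the completion of the smooth sections of a bundle in the
norm $\norm u_k^2=\sum_{j\le k}\norm{\nabla_H^ju}^2$, and $\Gamma^{-k}$
is its dual. An operator of weight $w$ is bounded from $\Gamma^{k+w}$ to
$\Gamma^k$.

By \eqref{eqn:comm}, $\Gamma^{2m}$ is contained in the ordinary Sobolev
space of order $m$. Hence $\Gamma^{k+2}\subset\Gamma^k$ is compact, and
$\Gamma^6\subset C^0$. The Leibniz rule then shows that multiplication
of functions is continuous on $\Gamma^k$ for $k\ge12$, since in each
term one factor carries at most $k-6$ derivatives.

On the domain of a frame, let
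$\Delta=-\frac12\sum(e_\alpha\eb_\alpha+\eb_\alpha e_\alpha)$ act on
functions. We will use the following result of Folland and Stein
\cite{FS74} and Rothschild and Stein \cite{RS76}.

\begin{Theorem}\label{thm:FS}
Let $k\ge0$. If $u$ is locally in $L^2$ and $\Delta u$ is locally in
$\Gamma^k$, then $u$ is locally in $\Gamma^{k+2}$. For $u$ supported in
a fixed compact set, $\norm u_{k+2}\le C(\norm{\Delta u}_k+\norm u)$.
\end{Theorem}

By a \emph{holomorphic family} of sections we mean one that is
$C^\infty$ jointly in the point of $M$ and the parameter, and
holomorphic in the parameter.

\section{Review of CR deformation theory}

The material in this section is standard; see \cite{Ak78,AGL}. Let $A^q$
be the space of smooth sections of $T'\otimes\Lambda^q(\Tpp)^*$. We call
a form \emph{horizontal} if it takes its values in $\Tp$. The standard
deformation complex $A^0\to A^1\to A^2$ is given by
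\begin{align*}
\db\zeta(\oX)&=\pi'[\oX,\zeta],\\
\db\phi(\oX,\oY)&=\pi'[\oX,\phi(\oY)]-\pi'[\oY,\phi(\oX)]-\phi([\oX,\oY]),
\end{align*}
where $\oX,\oY$ are sections of $\Tpp$. We write $\mathrm H^1$ for its
cohomology at $A^1$.

A small $\phi\in A^1$ defines an almost CR structure ${}^\phi T''$,
consisting of the vectors $\oX^\phi=\oX+\phi(\oX)$. Since
$\C\otimes TM={}^\phi T''\oplus T'$, there is a unique $P(\phi)\in A^2$
such that
\begin{equation}\label{eqn:bracket}
[\oX^\phi,\oY^\phi]=\oZ^\phi+P(\phi)(\oX,\oY),
\qquad \oZ=\pi''[\oX^\phi,\oY^\phi].
\end{equation}
Thus ${}^\phi T''$ is integrable exactly when $P(\phi)=0$. If $\phi$ is
horizontal, expanding the bracket gives $P(\phi)=\db\phi+R(\phi)$, where
\[
R(\phi)(\oX,\oY)=[\phi(\oX),\phi(\oY)]
-\phi\bigl(\pi''[\oX,\phi(\oY)]+\pi''[\phi(\oX),\oY]\bigr).
\]
Note that $R(\phi)$ is horizontal, and is a homogeneous quadratic
expression in $\phi$ and $\nabla_H\phi$.

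Because the Levi form is nondegenerate, each $\phi\in A^1$ determines a
unique section $\sigma\phi$ of $\Tp$ with
$\theta([\oX,\sigma\phi])=\theta(\phi(\oX))$ for all $\oX$. The map
$\sigma$ is a bundle map, and $\sigma=\sigma\pi_F$. Therefore
\[
\Pi=1-\db\sigma
\]
projects $A^1$ onto the horizontal forms, and $\db\Pi=\db$.

\section{A decomposition theorem and a homotopy operator}

In this section we recall Kohn's decomposition \cite{Ko65} of $A^1$,
with its proof, and adapt it to horizontal forms. Let
$\square=\db\db^*+\db^*\db$ on $A^1$, let $\Harm$ be its kernel, and let
$\pi_\Harm$ be the orthogonal projection onto $\Harm$.

For a pair of functions $v=(v_1,v_2)$, put
\[
\dv v=e_1v_1+e_2v_2,\qquad \curl v=\eb_1v_2-\eb_2v_1 .
\]
By \eqref{eqn:comm},
\begin{equation}\label{eqn:divcurl}
\begin{aligned}
-\eb_1\dv v+e_2\curl v&\sim-(\eb_1e_1+e_2\eb_2)v_1\sim\Delta v_1,\\
-\eb_2\dv v-e_1\curl v&\sim-(\eb_2e_2+e_1\eb_1)v_2\sim\Delta v_2 .
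\end{aligned}
\end{equation}
In the frame $e_1,e_2,\xi$ of $T'$, an element of $A^1$ consists of
three such pairs. Modulo weight zero, $\db$ and $\db^*$ act on each pair
separately, as $\curl$ and $-\dv$. So \eqref{eqn:divcurl} says that
$\square\sim\Delta$, acting componentwise.

\begin{Theorem}\label{thm:Kohn}
The space $\Harm$ is finite-dimensional, and $\square+\pi_\Harm$ has a
bounded inverse $N:\Gamma^k\to\Gamma^{k+2}$ for every $k\ge0$.
\end{Theorem}

\begin{proof}
Since $\square\ge0$ and $\square\sim\Delta$, integration by parts gives
$((\square+1)u,u)\ge c\norm u_1^2$. For $f\in\Gamma^k$, the Riesz
representation theorem therefore gives a unique $u\in\Gamma^1$ with
$(\square+1)u=f$. Locally $\Delta u=f+Qu$ with $Q$ of weight $1$, so
repeated use of Theorem~\ref{thm:FS} gives $u\in\Gamma^{k+2}$. Thus
$\square+1:\Gamma^{k+2}\to\Gamma^k$ is an isomorphism. Its compact
perturbation $\square$ has finite-dimensional kernel, and elements of
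this kernel are smooth because they satisfy $u=(\square+1)^{-1}u$. The
compact perturbation $\square+\pi_\Harm$ is injective, hence invertible.
\end{proof}

Every $u\in A^1$ now has the decomposition
\begin{equation}\label{eqn:Hodge}
u=\pi_\Harm u+\db\db^*Nu+\db^*\db Nu .
\end{equation}
The spaces $\Harm$, $\db A^0$, and $\db^*A^2$ are mutually orthogonal,
and the last is orthogonal to all closed forms. Hence $\pi_\Harm$
induces an isomorphism $\mathrm H^1\cong\Harm$, and
$\db^*\db N\db^*=\db^*$ on $A^2$.

The operator $N\db^*$ gains one derivative, while $\Pi$ may lose one. On
horizontal forms this loss does not occur.

\begin{lemma}\label{lemma:K}
Let $K$ be the restriction of $\Pi N\db^*$ to horizontal $2$-forms. Then
$K$ has horizontal values, $\db^*\db K=\db^*$, and $K$ is bounded from
$\Gamma^k$ to $\Gamma^{k+1}$ for $k\ge1$.
\end{lemma}

\begin{proof}
Only the last claim needs proof. We have $\sigma=\sigma\pi_F$ and
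$[\pi_F,N]=N[\square+\pi_\Harm,\pi_F]N$. Since $\pi_F$ annihilates
horizontal forms, it follows that
\begin{equation}\label{eqn:K}
K=N\db^*-\db\sigma N\Bigl([\pi_F,\db^*]
  +[\square+\pi_\Harm,\pi_F]N\db^*\Bigr).
\end{equation}
Both $\db^*$ and $\square$ act separately on the three components in
$T'$, to top weight. So $[\pi_F,\db^*]$ has weight $0$ and
$[\square,\pi_F]$ has weight $1$. The operator in parentheses is
therefore bounded on $\Gamma^k$, and $\db\sigma N$ maps $\Gamma^k$ to
$\Gamma^{k+1}$.
\end{proof}

\section{An implicit function theorem}

Both of our nonlinear problems will be solved by the lemma of this
section, which produces $C^\infty$ solutions from an argument in a
single Banach space.

Every real function $u$ determines a contact vector field $V$, by
$\theta(V)=u$ and $d\theta(V,\cdot)=-du$ on $H$. Every tangent vector is
a value of such a field, so we can choose contact vector fields
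$V_1,\dots,V_l$ that span $TM$ at each point. For $a\in\R^l$, let $g_a$
be the time-one flow of $\sum a_jV_j$. For a section $u$ of a bundle,
let $(\tau_au)(x)$ be the parallel transport of $u(g_ax)$ back to $x$
along the flow line. Since $g_a$ preserves $H$, the operators $\tau_a$
are automorphisms of each $\Gamma^k$, uniformly bounded for small $a$.

We call a bounded operator $Q:\Gamma^k\to\Gamma^j$ \emph{regular} if
$Q_a=\tau_aQ\tau_a^{-1}$ is a $C^\infty$ function of $a$ near $0$ in the
operator norm. A differential operator $\Gamma^{k+w}\to\Gamma^k$ of
weight $w$ is regular, since $Q_a$ has weight $w$ and coefficients that
are smooth in $(x,a)$. An operator with smooth kernel, such as
$\pi_\Harm$, is regular for the same reason. Sums, products, and
inverses of regular operators are regular. Thus $N$ is regular, and so
are $\db^*N$ and, by \eqref{eqn:K}, $K$, as operators from $\Gamma^k$ to
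$\Gamma^{k+1}$.

\begin{lemma}\label{lemma:IFT}
Let $E$ and $E'$ be complex vector bundles over $M$, and let
$Q:\Gamma^k(E')\to\Gamma^{k+1}(E)$ be regular for some $k\ge12$. Let $r$
be a smooth fiber-preserving map from a neighborhood of the zero section
of $E\oplus(H^*\otimes E)\oplus\C^d$ to $E'$, holomorphic on the fibers,
with
\[
r(u,v,p)=O(|p|+|u|^2+|v|^2).
\]
Then there is a holomorphic family $u(p)$ of smooth sections of $E$,
defined for $p$ near $0$, such that $u(0)=0$ and
\[
u+Q\,r(u,\nabla_Hu,p)=0 .
\]
\end{lemma}

\begin{proof}
Because $g_a$ preserves $H$, we can write
\[
\tau_a\,r(\tau_a^{-1}u,\nabla_H\tau_a^{-1}u,p)=r_a(u,\nabla_Hu,p),
\]
where $r_a$ is a map of the same kind as $r$ that depends smoothly on
$a$. Put
\[
\Phi(u,p,a)=u+Q_a\,r_a(u,\nabla_Hu,p).
\]
In local trivializations, expand $r_a$ as a power series in the fiber
variables. By Cauchy's estimates, each $(x,a)$-derivative of the
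coefficient of multidegree $\nu$ is $O(\delta^{-|\nu|})$, with one
$\delta>0$ for all derivatives. Multiplication is continuous on
$\Gamma^k$, so the series and its $a$-derivatives converge uniformly on
a fixed ball. Hence $\Phi$ is a $C^\infty$ map from a neighborhood of
$0$ in $\Gamma^{k+1}\times\C^d\times\R^l$ to $\Gamma^{k+1}$, holomorphic
in $(u,p)$.

At the origin, $\Phi=0$ and $\partial\Phi/\partial u=1$. So $\Phi=0$ has
a unique small solution $u(p,a)$, which is smooth in $(p,a)$ and
holomorphic in $p$. Set $u(p)=u(p,0)$. For small $(p,a)$, the section
$\tau_au(p)$ is also a small solution, so $\tau_au(p)=u(p,a)$.
Evaluating at a point $x$, we see that $u(p)(g_ax)$ is smooth in
$(p,a)$. The map $a\mapsto g_ax$ is a submersion at $0$, so $u(p)(y)$ is
smooth in $(p,y)$ for $y$ near $x$.
\end{proof}

\section{A family of CR structures}

A \emph{family of deformations} of $\Tpp$ is a triple
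$(M,{}^{\phi(t)}T'',T)$, in which $T$ is an analytic set through the
origin of a finite-dimensional complex vector space, $\phi(t)\in A^1$
depends holomorphically on $t$, $\phi(0)=0$, and $P(\phi(t))=0$ for
$t\in T$.

\begin{Theorem}\label{thm:family}
Let $(M,\Tpp)$ be a compact strictly pseudoconvex CR manifold of
dimension $5$. There is a holomorphic family
$\phi(t)=\phi_1(t)+O(|t|^2)$ of horizontal elements of $A^1$, with
$\phi_1$ linear and $t$ in a small ball about $0$ in a
finite-dimensional space $V$, such that:
\begin{enumerate}
\item[(a)] $\phi_1$ has $\db$-closed values and induces an isomorphism
$V\cong\mathrm H^1$;
\item[(b)] all the forms $P(\phi(t))$ lie in a closed subspace
$W\subset A^2$ with $W\cap\db A^1=0$.
\end{enumerate}
If $T=\{t:P(\phi(t))=0\}$, then $(M,{}^{\phi(t)}T'',T)$ is a family of
deformations of $\Tpp$.
\end{Theorem}

\begin{proof}
Take $V=\Harm$. By Lemma~\ref{lemma:IFT}, there is a holomorphic family
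of horizontal forms $u(t)$ with $u(0)=0$ and
\[
u+KR(\Pi t+u)=0 .
\]
Put $\phi(t)=\Pi t+u(t)$. Since $R$ is quadratic, $\phi_1(t)=\Pi t$.
This form is cohomologous to $t$, which proves (a). Next,
\[
P(\phi(t))=(1-\db K)R(\phi(t)),
\]
and $\db^*$ annihilates this by Lemma~\ref{lemma:K}. So (b) holds with
$W=\ker\db^*$. Finally, $T$ is the common zero set of the holomorphic
maps $t\mapsto P(\phi(t))(x)$, $x\in M$, and is therefore analytic.
\end{proof}

\section{Proof of Versality}\label{sect:versality}

Suppose that $M$ is a real hypersurface in a complex manifold of
dimension $3$, and let $U$ be a neighborhood of $M$. A \emph{deformation}
of $U$ is a holomorphic map $\pi:\mathcal U\to S$, with $\pi^{-1}(0)=U$,
that is differentiably the projection $U\times S\to S$. As in
\cite[Theorem 8.1]{AGL}, we take $S$ to be nonsingular. We may then
regard $S$ as a ball about $0$, and $\pi$ is a submersion of complex
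manifolds.

A family $(M,{}^{\phi(t)}T'',T)$ is \emph{versal} if for every such
deformation, after shrinking $S$, there are a holomorphic map $h:S\to T$
and smooth embeddings $f(s):M\to\pi^{-1}(s)$ with the following
properties: $h(0)=0$, the map $f(0)$ is the inclusion, and the CR
structure that $f(s)$ induces on $M$ is ${}^{\phi(h(s))}T''$.

\begin{Theorem}\label{thm:versal}
Every family with the properties listed in Theorem~\ref{thm:family} is
versal. The embeddings can be chosen so that $f(s)(x)\in\mathcal U$ is
smooth in $(x,s)$ and holomorphic in $s$.
\end{Theorem}

\begin{proof}
{\sc Step 1: Maps near the inclusion.}
Cover $M$ by finitely many holomorphic charts $(z_j,\pi)$ of
$\mathcal U$, where $z_j$ has values in $\C^3$. On $\C\otimes T_xM$ the
kernel of $dz_j$ is $\Tpp_x$, so $dz_j:T'_x\to\C^3$ is an isomorphism.
When we compute in one of these charts $z$, we trivialize $T'$ by $dz$.
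Since $\oX z=0$, the operator $\db$ then becomes the tangential
Cauchy--Riemann operator on each component; for instance,
$\db\zeta(\oX)=\oX\zeta$.

Let $\{\rho_j\}$ be a partition of unity on $M$ subordinate to the
cover. For $x\in M$ and $y\in\mathcal U$ near $x$, put
\[
\lambda_x(y)=\sum_j\rho_j(x)\,\bigl(dz_j|_{T'_x}\bigr)^{-1}
\bigl(z_j(y)-z_j(x)\bigr)\in T'_x .
\]
In a chart $z$, this is $z(y)-z(x)+O(|\pi(y)|+|z(y)-z(x)|^2)$. So
$(\lambda_x,\pi)$ is a holomorphic chart of $\mathcal U$ centered at
$x$, and it depends smoothly on $x$. Its inverse
$\mathcal E(x,\zeta,s)\in\pi^{-1}(s)$ is defined for all small
$\zeta\in T'_x$ and $s$, is smooth, and is holomorphic in $(\zeta,s)$.
The local expression $w=z\circ\mathcal E$ satisfies
\begin{equation}\label{eqn:w}
w(x,0,0)=z(x),\qquad \frac{\partial w}{\partial\zeta}(x,0,0)=I .
\end{equation}

{\sc Step 2: The Cauchy--Riemann equations.}
Given small $t$ and $s$ and a small section $\zeta$ of $T'$, let
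$f(x)=\mathcal E(x,\zeta(x),s)$ and $\phi=\phi(t)$. Define $G\in A^1$ by
\begin{equation}\label{eqn:G}
J\,G(\oX)=\oX^{\phi}(z\circ f),\qquad
J=\frac{\partial w}{\partial\zeta}(x,\zeta(x),s):T'_x\to\C^3 .
\end{equation}
A change of chart multiplies both sides by the same Jacobian matrix, so
$G$ is globally defined. It vanishes exactly when $f$ is a CR map from
$(M,{}^\phi T'')$ to $\pi^{-1}(s)$.

By the chain rule, $G(\oX)=\oX^\phi\zeta+J^{-1}\oX^\phi w$, where $w$ is
differentiated only in its first argument. Since $\phi$ is horizontal,
$\oX^\phi$ lies in $\C\otimes H$. Therefore
\[
G=\db\zeta+r(\zeta,\nabla_H\zeta,t,s),
\]
where $r$ is smooth and is holomorphic in the displayed arguments. From
\eqref{eqn:w} and $\oX z=0$ we get
\begin{equation}\label{eqn:r}
r=\phi_1(t)+O(|s|+|t|^2+|\zeta|^2+|\nabla_H\zeta|^2).
\end{equation}

{\sc Step 3: The closed part of $G$.}
Lemma~\ref{lemma:IFT}, with $p=(t,s)$, gives a holomorphic family
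$\zeta(t,s)$ with $\zeta(0,0)=0$ and $\zeta+\db^*Nr=0$. For this
$\zeta$, the decomposition \eqref{eqn:Hodge} gives
\[
G=r-\db\db^*Nr=\pi_\Harm r+\db^*\db Nr .
\]
By \eqref{eqn:r}, $\pi_\Harm r=\pi_\Harm\phi_1(t)+O(|s|+|t|^2)$, and
$\pi_\Harm\phi_1:V\to\Harm$ is invertible by (a). So the
finite-dimensional equation $\pi_\Harm r=0$ has a holomorphic solution
$t=h(s)$ with $h(0)=0$. Substituting it, we obtain maps $f(s)$, with
$f(0)$ the inclusion, and holomorphic families
\begin{equation}\label{eqn:GP}
G(s)\perp\ker\db,\qquad P(s):=P(\phi(h(s)))\in W .
\end{equation}

{\sc Step 4: Both $G$ and $P$ vanish.}
Apply the two sides of \eqref{eqn:bracket} to $z\circ f(s)$. By
\eqref{eqn:G}, the result is
\begin{equation}\label{eqn:key}
\oX^\phi\bigl(JG(\oY)\bigr)-\oY^\phi\bigl(JG(\oX)\bigr)-JG(\oZ)
=P(\oX,\oY)\bigl(z\circ f(s)\bigr).
\end{equation}
Suppose that the pair $(G,P)$ is not identically zero, and let
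$(G_m,P_m)$ be a nonzero coefficient of least total degree in its Taylor
series at $s=0$. At $s=0$ we have $\phi=0$, $J=I$, $\oZ=[\oX,\oY]$, and
$z\circ f=z$. The corresponding coefficient of \eqref{eqn:key} therefore
reads
\[
\db G_m=P_m .
\]
Taylor coefficients inherit the conditions \eqref{eqn:GP}. Thus
$P_m\in W\cap\db A^1=0$. Then $G_m$ is closed and is orthogonal to all
closed forms, so $G_m=0$. This is a contradiction.

Since $P=0$, the map $h$ takes its values in $T$. For small $s$, the map
$f(s)$ is $C^1$-close to the inclusion, so it embeds $M$ as a real
hypersurface in $\pi^{-1}(s)$. Since $G=0$, the induced CR structure
contains ${}^{\phi(h(s))}T''$. Both have rank $2$, so they are equal.
\end{proof}

\section{The subelliptic estimate and the original family}
\label{sect:AGL}

We now recover Theorems 5.1, 5.4, 7.1, and 8.1 of \cite{AGL} for the
complex and the family used there. The preceding sections do not depend
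on this one.

Let $E_2=\Tp\otimes\Lambda^2(\Tpp)^*$. For a horizontal $\phi\in A^1$,
write $\phi(\eb_\beta)=\sum\phi^\alpha_\beta e_\alpha$. By
\eqref{eqn:comm},
$\theta(\db\phi(\eb_1,\eb_2))=i(\phi^1_2-\phi^2_1)$. So $\db\phi$ is
horizontal exactly when $\phi$ is a section of the bundle $E_1$ defined
by $\phi^1_2=\phi^2_1$. The complex of \cite{AGL} is
\[
\Gamma(M,F)\stackrel{D}{\longrightarrow}\Gamma(M,E_1)
\stackrel{\db_1}{\longrightarrow}\Gamma(M,E_2),
\]
where $\db_1$ is the restriction of $\db$, and
\[
D(u\xi)=\Pi\db(u\xi)
=\db\Bigl(u\xi+i\sum(\eb_\alpha u)e_\alpha\Bigr).
\]
Its cohomology at $\Gamma(M,E_1)$ is $\mathrm H^1$. Indeed, a closed
$\phi\in A^1$ is cohomologous to $\Pi\phi\in\Gamma(M,E_1)$. Also,
$\Pi\db$ annihilates sections of $\Tp$, so if $\db\zeta$ is horizontal
then $\db\zeta=\Pi\db\zeta=D\pi_F\zeta$.

\begin{Theorem}[Main Estimate of \cite{AGL}]\label{thm:estimate}
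There is a constant $c>0$ such that, for all $\phi\in\Gamma(M,E_1)$,
\[
\norm{D^*\phi}^2+\norm{\db_1\phi}_1^2\ge c\norm\phi_2^2-\norm\phi_1^2 .
\]
\end{Theorem}

\begin{proof}
Cutting off introduces errors of size $O(\norm\phi_1)$, so we may assume
that $\phi$ is supported in a fixed compact subset of the domain of a
frame. For pairs $v$ with such support,
\begin{equation}\label{eqn:basic}
\norm v_{j+1}\le C\bigl(\norm{\dv v}_j+\norm{\curl v}_j+\norm v_j\bigr),
\qquad j=0,1.
\end{equation}
For $j=0$ this follows by pairing \eqref{eqn:divcurl} with $v$ and
integrating by parts. For $j=1$ it follows from \eqref{eqn:divcurl} and
Theorem~\ref{thm:FS}.

Put $\phi^\alpha=(\phi^\alpha_1,\phi^\alpha_2)$ and
$v_\alpha=\dv\phi^\alpha$. Modulo weight zero, the components of
$\db_1\phi$ are the functions $\curl\phi^\alpha$. Since
$D(u\xi)^\alpha_\beta\sim i\eb_\beta\eb_\alpha u$, we have
$D^*\phi\sim-i(\dv v)\xi$. By \eqref{eqn:comm} and the symmetry of
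$\phi$,
\[
\curl v\sim\sum_\beta e_\beta(\eb_1\phi^2_\beta-\eb_2\phi^1_\beta)
+i\xi(\phi^2_1-\phi^1_2)=\sum_\beta e_\beta\curl\phi^\beta .
\]
Now apply \eqref{eqn:basic} to each $\phi^\alpha$ with $j=1$, and then
to $v$ with $j=0$:
\[
\norm\phi_2\le C\bigl(\norm v_1+\norm{\db_1\phi}_1+\norm\phi_1\bigr)
\le C'\bigl(\norm{D^*\phi}+\norm{\db_1\phi}_1+\norm\phi_1\bigr).
\qedhere
\]
\end{proof}

The Laplacian of \cite{AGL} is $\square_D=DD^*+\db_1^*L\db_1$, where
$L=1+\nabla_H^*\nabla_H$. Let $\Harm_D$ be its kernel and $\pi_D$ the
orthogonal projection onto $\Harm_D$. The commutator argument in the
next proof is a standard one, used also in \cite[Lemma 7.2]{AGL}.

\begin{prop}\label{prop:ND}
The space $\Harm_D$ is finite-dimensional, and
$\square_D+\pi_D:\Gamma^{k+4}\to\Gamma^k$ is invertible for every even
$k\ge0$.
\end{prop}

\begin{proof}
As in Theorem~\ref{thm:Kohn}, it is enough to invert $B=\square_D+1$.
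Theorem~\ref{thm:estimate} and the inequality
$\norm u_1^2\le C\norm u\,\norm u_2$ give $(Bu,u)\ge c\norm u_2^2$. So
$B:\Gamma^2\to\Gamma^{-2}$ is invertible.

If $Bu=f$ is smooth, then $\tau_au=B_a^{-1}\tau_af$ is a smooth function
of $a$ with values in $\Gamma^2$. Differentiating at $a=0$ gives
$\sum_j\nabla_{V_j}^{2m}u\in L^2$ for all $m$. These operators are
elliptic, so $u$ is smooth.

By density, it remains to prove that $\norm u_{k+4}\le C\norm{Bu}_k$ for
smooth $u$. This holds for $k=-2$, and we pass from $k$ to $k+2$. Let
$X,Y$ be sections of $H$, and let $Q_w$ stand for any operator of weight
$w$. By \eqref{eqn:comm},
\[
[B,\nabla_\xi]=Q_4,\quad [B,\nabla_X]=Q_3\nabla_\xi+Q_4,\quad
[B,\nabla_X\nabla_Y]=Q_4\nabla_\xi+Q_5 .
\]
Apply the estimate for $k$ to $\nabla_\xi u$, $\nabla_Xu$, and
$\nabla_X\nabla_Yu$, in that order. This bounds
$\norm{\nabla_\xi u}_{k+4}$, then $\norm u_{k+5}$, and then
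$\norm u_{k+6}$, by $C\norm{Bu}_{k+2}$.
\end{proof}

The Neumann operator $N_D=(\square_D+\pi_D)^{-1}-\pi_D$ is therefore
regular from $\Gamma^k$ to $\Gamma^{k+4}$ for even $k\ge0$. Because
$\db_1D=0$, it commutes with $DD^*$ and $\db_1^*L\db_1$, and the
decomposition
\[
u=\pi_Du+DD^*N_Du+\db_1^*L\db_1N_Du
\]
is orthogonal. Hence $\Harm_D\cong\ker\db_1/\im D\cong\mathrm H^1$. This
is the Hodge theorem of \cite{AGL}. It also shows that the regular
operator $K_D=N_D\db_1^*L:\Gamma^{13}\to\Gamma^{14}$ satisfies
$\db_1^*L\db_1K_D=\db_1^*L$.

\begin{Theorem}
Let $\phi$ be the analytic inverse, near $0$ in $\Gamma^{14}(E_1)$, of
the map $\psi\mapsto\psi+K_DR(\psi)$. Let $T$ be the set of small
$t\in\Harm_D$ such that
\[
R(\phi(t))=\db_1N_D\db_1^*LR(\phi(t)).
\]
Then $(M,{}^{\phi(t)}T'',T)$ is a versal family of deformations of
$\Tpp$.
\end{Theorem}

\begin{proof}
The inverse exists because $R$ is quadratic. Lemma~\ref{lemma:IFT},
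applied to $u+K_DR(t+u)=0$, shows that its restriction to $\Harm_D$ is a
holomorphic family of smooth forms $\phi(t)=t+O(|t|^2)$. Property (a) of
Theorem~\ref{thm:family} holds since $\Harm_D\cong\mathrm H^1$.

The form $P(\phi(t))=(1-\db_1K_D)R(\phi(t))$ vanishes exactly on $T$,
and it lies in $W=\{\psi\in\Gamma(M,E_2):\db_1^*L\psi=0\}$. Suppose that
$\psi=\db v\in W$ for some $v\in A^1$. Then $\Pi v\in\Gamma(M,E_1)$ and
$\psi=\db_1\Pi v$, so
\[
\norm\psi_1^2=(L\psi,\psi)=(\db_1^*L\psi,\Pi v)=0 .
\]
Thus (b) holds, and Theorem~\ref{thm:versal} applies.
\end{proof}

\end{document}
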